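\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Crepant models in families]{Crepant models in families and the number of log minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martinelli, Schreieder and Tasin proved that the number of minimal models is constructible in families of varieties, or klt pairs, of general type, and that log minimal models of general type with fixed invariants are bounded.
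We give a short proof of these theorems.
On a simultaneous resolution of the log canonical models, finitely many divisors span the relative numerical classes of every fibre.
The negativity lemma then identifies each model of a fibre with a fibre of one of finitely many ample models of the total space.
The argument involves no flops, no extremal rays and no terminalisations of families.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Counting minimal models}
A complex projective variety of general type can have several minimal models.
By \cite{BCHM} it has only finitely many, even if each model is marked by a birational map to it.
Martinelli, Schreieder and Tasin determined how this number varies in a family \cite[Theorems 1 and 4]{MST}, and the aim of this note is a short proof of their results.
A function on a scheme $B$ is called constructible if $B$ is a finite union of Zariski locally closed subsets on each of which it is constant.

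\begin{theorem}[\cite{MST}]\label{thm:varieties}
Let $\cX\to B$ be a family of complex projective varieties whose resolutions are of general type.
Then the number of marked minimal models of $X_b$ is a constructible function of $b\in B$.
\end{theorem}

\begin{theorem}[\cite{MST}]\label{thm:pairs}
Let $(\cX,\Gamma)\to B$ be a projective family of klt pairs such that $K_{X_b}+\Gamma_b$ is big for all $b$.
Then the number of weak log canonical models of $(X_b,\Gamma_b)$ is a constructible function of $b\in B$, and so is the number of $\Q$-factorial ones.
\end{theorem}

\subsection{Boundedness}
The same authors extended the klt case of the boundedness theorem of Hacon, M$^c$Kernan and Xu \cite{HMX} from ample to big and nef log canonical divisors \cite[Theorem 6]{MST}.
We say that a projective family of pairs over a base of finite type \emph{parametrizes} a class $\mathfrak F$ if, up to isomorphism, its fibres are exactly the members of $\mathfrak F$.

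\begin{theorem}[\cite{MST}]\label{thm:bounded}
Fix $n\in\mathbb N$, $c\in\Q_{>0}$ and a DCC set $I\subset[0,1)\cap\Q$.
Let $\mathfrak F$ be the class of $n$-dimensional projective klt pairs $(X,\Gamma)$ with coefficients in $I$ such that $K_X+\Gamma$ is big and nef and $(K_X+\Gamma)^n=c$.
Then $\mathfrak F$ has a parametrizing family.
It can be taken to be the disjoint union of two families, one of which has $\Q$-factorial total space and parametrizes the $\Q$-factorial members of $\mathfrak F$.
\end{theorem}

\subsection{Crepant models in families}
We deduce all three theorems from one statement, in which no positivity is assumed.
A \emph{crepant model} of a klt pair $(Z,\Delta)$ is a projective birational morphism $g\colon Y\to Z$ from a normal variety such that $K_Y+\Delta_Y=g^*(K_Z+\Delta)$ with $\Delta_Y\geq 0$.
Crepant models are counted up to isomorphism over $Z$.

\begin{theorem}\label{thm:crepant}
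Let $(\cZ,\Delta)\to B$ be a projective family of klt pairs over a variety.
After base change to a smooth affine variety dominating $B$, the pair $(\cZ,\Delta)$ is klt and has crepant models $(\cY^i,\Delta^i)$, $i=1,\dots,r$, which are projective families of klt pairs over $B$ with the following properties.
\begin{enumerate}
\item For every $b\in B$, the fibres $(Y^i_b,\Delta^i_b)$ are the crepant models of $(Z_b,\Delta_b)$, and each model occurs exactly once.
\item For fixed $i$, the set of coefficients of $\Delta^i_b$ is independent of $b$, and so are the conditions that $(Y^i_b,\Delta^i_b)$ be terminal and that $Y^i_b$ be $\Q$-factorial.
If the fibres of $\cY^i$ are $\Q$-factorial, then so is $\cY^i$.
\end{enumerate}
\end{theorem}

The difficulty is to exclude additional models on a dense set of special fibres.
Take a resolution $\cW\to\cZ$.
A crepant model of $Z_b$ is the ample model of a divisor on $W_b$, and it depends only on the numerical class of that divisor over $Z_b$.
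The Picard number of $W_b$ may jump on a dense set, but the new classes come from the cohomology of $Z_b$ and are invisible over $Z_b$.
So the class we need extends to $\cW$.
The extended classes have only finitely many ample models, and one shrinking of $B$ makes all of these restrict to ample models on all fibres.

\subsection{Earlier work}
The proof in \cite{MST} constructs $\Q$-factorial terminalisations in families, deforms extremal rays using the local systems of $1$-cycles of \cite{KM92}, and extends sequences of flops.
It then reaches all models through Kawamata's decomposition into flops and contractions of extremal faces.
None of these steps is needed here.
We also do not need the openness of $\Q$-factoriality from \cite{KM92}, because this property can be read off from the list of models.
We keep three ingredients of \cite{MST}: the results of \cite{BCHM}, the theorem of \cite{HMX} (for Theorem \ref{thm:bounded} only), and a Hodge-theoretic observation, whose short proof we repeat in Lemma \ref{lem:hodge}.

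The plan of combining constancy of divisor classes with finiteness of models is not new.
Hacon and Xu \cite[Propositions 2.8 and 2.9]{HX} use it for varieties of Fano type, where they match Mori chamber decompositions with the help of invariance of plurigenera; see also \cite{CLZ}.
The closest result is due to Han, Qi and Zhuang \cite[Theorem 4.13 and Corollary 4.17]{HQZ}.
They bound the crepant models of a bounded set of log Fano fibrations by showing that relative Picard groups become constant after a base change.
Boundedness of crepant models also follows from Birkar's theorems on Fano type fibrations \cite[Theorems 1.2 and 1.3]{Bir}, which rest on complements and the boundedness of Fano varieties.
These boundedness statements do not count the models.

The simplification offered here is that a spanning set of numerical classes on one smooth resolution is enough, and that it yields the exact list of models.
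We never compare Picard groups, cones or spaces of sections of different fibres.
The negativity lemma takes the place of these comparisons.

\section{Preliminaries}

\subsection{Conventions and notation}
We work over $\C$ and use the terminology of \cite{KM98}.
As in \cite{MST}, a \emph{family} is a proper flat morphism to a reduced scheme of finite type, and $b\in B$ denotes a closed point.
In a \emph{family of klt pairs} $(\cX,\Gamma)\to B$, the $\Q$-divisor $\Gamma$ is effective and all fibres $(X_b,\Gamma_b)$ are klt pairs; $K_\cX+\Gamma$ is not assumed to be $\Q$-Cartier.
To \emph{shrink} a variety is to replace it by a dense open subset.
Resolutions are projective, and $\equiv_Z$ denotes numerical equivalence over $Z$.

The \emph{negativity lemma} \cite[Lemma 3.39]{KM98} says the following.
If $q$ is a projective birational morphism of normal varieties and $N$ is a $\Q$-Cartier divisor such that $-N$ is $q$-nef and $q_*N\geq0$, then $N\geq0$.

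\subsection{Finiteness and boundedness of log canonical models}
A \emph{marked minimal model} of $X$ is a birational map $X\dashrightarrow Y$ to a terminal $\Q$-factorial projective variety with $K_Y$ nef.
A \emph{weak log canonical model} of a projective klt pair $(X,\Gamma)$ is a birational contraction $\phi\colon X\dashrightarrow Y$ to a normal projective variety such that $K_Y+\phi_*\Gamma$ is nef and, on one and hence every common resolution $p\colon T\to X$, $q\colon T\to Y$,
\begin{equation}\label{eq:nonpos}
p^*(K_X+\Gamma)=q^*(K_Y+\phi_*\Gamma)+E,\qquad E\geq0\ \text{ $q$-exceptional}.
\end{equation}
The pair $(Y,\phi_*\Gamma)$ is then klt.
It is the \emph{log canonical model} if $K_Y+\phi_*\Gamma$ is ample, and the relative notions are defined in the same way.
Models are counted up to isomorphisms compatible with the maps from $X$.

\begin{theorem}[{\cite[Theorem 1.2, Theorem E, Corollary 1.4.3]{BCHM}}]\label{thm:BCHM}
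Let $X\to U$ be a projective morphism of normal quasi-projective varieties.
\begin{enumerate}
\item A klt pair $(X,\Gamma)$ with $K_X+\Gamma$ big over $U$ has a log canonical model over $U$.
\item Fix a general ample $\Q$-divisor $A\geq0$ and finitely many prime divisors on $X$.
The klt pairs $(X,A+C)$, with $C\geq0$ supported on these prime divisors, have altogether only finitely many log canonical models over $U$.
\item If $(X,\Gamma)$ is klt, there is a small projective birational morphism $X'\to X$ with $X'$ $\Q$-factorial.
\end{enumerate}
\end{theorem}

We quote \cite[Theorem 1.1]{HMX} in the same klt form as \cite{MST}.

\begin{theorem}[\cite{HMX}]\label{thm:HMX}
In the notation of Theorem \ref{thm:bounded}, the class of all $(X,\Gamma)\in\mathfrak F$ with $K_X+\Gamma$ ample has a parametrizing family.
\end{theorem}

\subsection{Minimal models as crepant models}
The following translation is standard.

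\begin{lemma}\label{lem:dictionary}
Let $(X,\Gamma)$ be a projective klt pair with $K_X+\Gamma$ big, and let $(Z,\Delta)$ be its log canonical model.
\begin{enumerate}
\item The weak log canonical models of $(X,\Gamma)$ are the crepant models $(Y,\Delta_Y)$ of $(Z,\Delta)$ for which the induced map $\phi\colon X\dashrightarrow Y$ is a birational contraction with $\phi_*\Gamma=\Delta_Y$.
\item If $X$ is smooth and $\Gamma=0$, the marked minimal models of $X$ are the terminal $\Q$-factorial crepant models of $(Z,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be a weak log canonical model in case (1), or a marked minimal model in case (2).
Its log canonical divisor is big and nef, and has the same section ring as $K_X+\Gamma$.
By the base point free theorem \cite[Theorem 3.3]{KM98}, it is the pullback of $K_Z+\Delta$ under a birational morphism $Y\to Z$.

Conversely, let $(Y,\Delta_Y)$ be a crepant model.
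Then $K_Y+\Delta_Y$ is nef and has the same pullback to a common resolution as $K_Z+\Delta$.
Under the conditions in (1), the divisor $E$ in \eqref{eq:nonpos} is therefore the same for $Y$ as for $Z$.
So it is effective, and $q_*E=0$ because $\phi$ is a birational contraction.
In (2) we have $\Delta_Y=0$, because $Z$ has canonical singularities.
\end{proof}

\subsection{Shrinking the base}\label{subsec:shrink}
Consider finitely many families, morphisms and divisors over an affine variety $B$.
They are defined over a domain $R$ of finite type over a countable algebraically closed field $k\subset\C$, with $B=\Spec(R\otimes_k\C)$.
A $k$-embedding $R\subset\C$ defines a point $t\in B$, which we call \emph{very general}.
Both the fibre over $t$ and the generic fibre arise by a field extension from the generic fibre over $\Spec R$.

In characteristic zero, the properties of being normal, $\Q$-Cartier, klt or big are insensitive to field extensions.
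Hence the generic fibre of a projective family of klt pairs $(\cX,\Gamma)\to B$ is klt.
After shrinking, $B$ is smooth and affine and $(\cX,\Gamma)$ is klt.
Likewise, $K_\cX+\Gamma$ is big over $B$ if it is big on the fibres.

Now let $B$ be smooth.
Take finitely many normal varieties, projective over $B$ with geometrically integral generic fibres, together with finitely many birational maps between them over $B$ and finitely many divisors on them.
Add to these data a common resolution for each map, and all exceptional divisors.
After shrinking $B$, the following hold for every $b\in B$.
\begin{itemize}
\item[(G1)] The varieties are flat over $B$ with normal integral fibres, and the smooth ones are smooth over $B$.
The maps restrict to birational maps of the fibres.
The prime divisors restrict to nonzero reduced divisors, no two of which share a component.
\item[(G2)] For each of the maps $\phi$, the divisors contracted by $\phi_b$ are the components of the restrictions of those contracted by $\phi$, and similarly for $\phi^{-1}$.
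Pushforward and crepant pullback of the given divisors commute with restriction to the fibre.
\item[(G3)] The map $\phi_b$ is a morphism if and only if $\phi$ is.
\end{itemize}
Indeed, (G1) follows from generic flatness, generic smoothness and \cite[\S9]{EGA}.
For (G2) it suffices to treat a morphism $q$.
Its exceptional locus is the union of its positive-dimensional fibres, so it restricts to the exceptional locus of $q_b$.
We make the components of this locus flat over $B$, so that restriction preserves their codimensions.
The last assertion of (G2) holds by adjunction, since $q$ is an isomorphism outside a subset of codimension at least two in each fibre of the target.
For (G3), shrink $B$ so that the fibres of the graph of $\phi$ are the graphs of the $\phi_b$.
By Zariski's main theorem, $\phi_b$ is a morphism exactly when its graph is finite over the source.
The set of $b$ where this fails is closed, so we may assume that it is empty or all of $B$.

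\section{Deformations of relative divisor classes}

\subsection{One fibre}
The following observation is taken from \cite[Section 3.2]{MST}; compare also \cite[\S12.1]{KM92}.

\begin{lemma}\label{lem:hodge}
Let $f\colon W\to Z$ be a resolution of a projective variety with rational singularities.
Then $H^2(W,\Q)/f^*H^2(Z,\Q)$ is spanned by Chern classes of line bundles.
\end{lemma}

\begin{proof}
For a projective variety with rational singularities, the natural map $H^2(Z,\C)\to H^2(Z,\cO_Z)$ is surjective \cite[Theorem 12.3]{Kol}, and $H^2(Z,\cO_Z)=H^2(W,\cO_W)$.
By \cite{Del}, $f^*H^2(Z,\Q)$ is a Hodge substructure of $H^2(W,\Q)$.
Its complexification therefore contains $H^{0,2}(W)$ and $H^{2,0}(W)$.
Its orthogonal complement for a polarization is then of type $(1,1)$, and the Lefschetz $(1,1)$-theorem applies.
\end{proof}

\subsection{All fibres}
The quotient in Lemma \ref{lem:hodge} is topological, so it is generically locally constant in a family.
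Park and Popa use constructible sheaves in a similar way to control the defect of $\Q$-factoriality \cite[Corollary 10.1]{PP}.

\begin{proposition}\label{prop:divisors}
Let $\pi\colon\cZ\to B$ be a projective family of varieties with rational singularities over a variety.
Let $f\colon\cW\to\cZ$ be a projective morphism such that $\cW$ is smooth over $B$ and each $f_b$ is a resolution.
After a smooth base change to a smooth affine variety, there are prime divisors $D_1,\dots,D_m$ on $\cW$ with the following property.
For every $b\in B$ and every divisor $M$ on $W_b$, there is $D\in\sum_j\Q D_j$ with $D|_{W_b}\equiv_{Z_b}M$.
\end{proposition}

Here $D$ is restricted as a $\Q$-line bundle.

\begin{proof}
Shrink $B$ so that it is affine and $\pi$ is topologically locally trivial \cite[Corollaire 5.1]{Ver}.
Then
\[
\cV:=\operatorname{coker}\bigl(R^2\pi_*\Q\to R^2(\pi\circ f)_*\Q\bigr)
\]
is a local system with stalks $\cV_b=H^2(W_b,\Q)/f_b^*H^2(Z_b,\Q)$, and its formation commutes with base change.

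Let $t\in B$ be a very general point, given by $R\subset\C$ as in Section \ref{subsec:shrink}.
By Lemma \ref{lem:hodge}, finitely many line bundles on $W_t$ span $\cV_t$.
They are defined over a finitely generated $R$-subalgebra $R'\subset\C$.
The variety $\Spec(R'\otimes_k\C)$ dominates $B$, and the inclusion $R'\subset\C$ defines a point of it above $t$.
We replace $B$ and $t$ by this variety and this point.
Our line bundles now extend to $\cW$.

Their Chern classes are global sections of $\cV$ which span one stalk.
As $B$ is connected, they span every stalk.
Classes in $f_b^*H^2(Z_b,\Q)$ have degree zero on curves contracted by $f_b$.
So, for every $b$, the line bundles span the $\Q$-divisors on $W_b$ modulo $\equiv_{Z_b}$.
Finally, shrink $B$ so that it is smooth, affine and smooth over the original base.
Represent the line bundles by divisors and let the $D_j$ be their components.
\end{proof}

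\section{Extending crepant models from one fibre to a family}

\subsection{Ample models}
Let $W\to Z$ be a resolution of a normal variety, and let $Y\to Z$ be a projective birational morphism with $Y$ normal.
We call $Y$ an \emph{ample model} of a $\Q$-divisor $D$ on $W$ if, on some common resolution $p\colon T\to W$, $q\colon T\to Y$,
\begin{equation}\label{eq:ample}
p^*D\equiv_Z q^*H+E,
\end{equation}
where $H$ is a $\Q$-divisor which is ample over $Z$, and $E\geq0$ is $q$-exceptional.
This relation persists on higher resolutions, and it involves only the numerical class of $D$ over $Z$.
The next lemma is a numerical form of standard facts; compare \cite[Lemma 3.6.6]{BCHM}.

\begin{lemma}\label{lem:ample}
In the above situation the following hold.
\begin{enumerate}
\item A $\Q$-divisor on $W$ has at most one ample model, up to isomorphism over $Z$.
\item Suppose that $W\dashrightarrow Y$ is a birational contraction which contracts all components of a $\Q$-divisor $F\geq0$.
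Then there is a divisor $M$ on $W$ such that $Y$ is the ample model of $F+\epsilon M$ for every rational $\epsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two ample models give $q_1^*H_1+E_1\equiv_Z q_2^*H_2+E_2$ on a common resolution.
Then $E_1-E_2$ is $q_1$-nef and $q_{1*}(E_2-E_1)\geq0$, so $E_2\geq E_1$ by the negativity lemma.
By symmetry $E_1=E_2$.
Hence $q_1^*H_1\equiv_Z q_2^*H_2$, and $q_1$ and $q_2$ contract the same curves.
As their targets are normal, they are isomorphic over $Z$.

(2) Let $H$ be a Cartier divisor on $Y$ which is ample over $Z$, and put $M:=p_*q^*H$.
The divisor $E:=p^*M-q^*H$ is $p$-exceptional, and it is effective by the negativity lemma.
By our assumptions, $E$ and $p^*F$ are $q$-exceptional.
Thus
\[
p^*(F+\epsilon M)=q^*(\epsilon H)+(p^*F+\epsilon E)
\]
has the form \eqref{eq:ample}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:crepant}}
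By Section \ref{subsec:shrink}, we may assume that $B$ is smooth and affine and that $(\cZ,\Delta)$ is klt.

\medskip
\textbf{Step 1.} \emph{A simultaneous resolution.}
By \cite[Proposition 2.36]{KM98}, there is a log resolution $f\colon\cW\to\cZ$ with
\begin{equation}\label{eq:res}
K_\cW+\Theta=f^*(K_\cZ+\Delta)+F,
\end{equation}
where $\Theta$ and $F$ are effective without common components, and $\Theta$ has smooth support and coefficients less than one.
After shrinking $B$, the same holds on every fibre.
Then $(W_b,\Theta_b)$ is terminal \cite[Corollary 2.31]{KM98}.
The divisors of nonpositive discrepancy for $(Z_b,\Delta_b)$ are therefore exactly the prime divisors on $W_b$ which are not components of $F_b$.
This gives the following criterion.
\begin{itemize}
\item[$(*)$] A normal variety $Y$, projective and birational over $Z_b$, is a crepant model if and only if $W_b\dashrightarrow Y$ is a birational contraction which contracts all components of $F_b$.
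The model is terminal if and only if no other divisor is contracted.
\end{itemize}

The fibres $Z_b$ have rational singularities \cite[Theorem 5.22]{KM98}.
We make the base change of Proposition \ref{prop:divisors}, which preserves all of the above, and obtain divisors $D_1,\dots,D_m$ on $\cW$.

\medskip
\textbf{Step 2.} \emph{A finite list of models of the total space.}
Let $A$ be a general very ample divisor on $\cW$.
As $f$ is birational, the sheaf $f_*\cO_\cW(-A-\sum D_j)$ is nonzero, and it has a nonzero section after an ample twist.
So there is a divisor $G\geq0$ with $A+\sum D_j+G\equiv_\cZ0$.
Fix an integer $l$ so large that $(\cW,\Psi)$ is klt, where
\[
\Psi:=\Theta+\tfrac1l\bigl(A+\textstyle\sum_j D_j+G\bigr).
\]
Let $D\in\sum_j\Q D_j$.
For any sufficiently small rational $\epsilon>0$, depending on $D$, the pair $(\cW,\Psi+\epsilon D)$ is klt and $\Psi+\epsilon D\geq\frac1lA$.
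By \eqref{eq:res},
\[
K_\cW+\Psi+\epsilon D\equiv_\cZ F+\epsilon D.
\]
Every divisor on $\cW$ is big over $\cZ$.
By Theorem \ref{thm:BCHM}, all these pairs have log canonical models over $\cZ$, and only finitely many birational contractions $\phi^i\colon\cW\dashrightarrow\cY^i$ occur as $D$ and $\epsilon$ vary.

Fix a common resolution $p\colon\cT\to\cW$, $q^i\colon\cT\to\cY^i$ of all of them.
By \eqref{eq:nonpos}, for each $D$ there are $\epsilon>0$ and $i$ with
\begin{equation}\label{eq:total}
p^*(F+\epsilon D)\equiv_\cZ (q^i)^*H+E,
\end{equation}
where $H$ is ample over $\cZ$ and $E\geq0$ is $q^i$-exceptional.
Shrink $B$ so that (G1)--(G3) hold for $\Theta$, $F$, the maps $p$, $q^i$, $\phi^i$ and all the maps $\cY^j\dashrightarrow\cY^i$.
These data do not depend on $D$.

\medskip
\textbf{Step 3.} \emph{Every crepant model of every fibre is on the list.}
Let $b\in B$ and let $Y$ be a crepant model of $(Z_b,\Delta_b)$.
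By $(*)$ and Lemma \ref{lem:ample}(2), there is a divisor $M$ on $W_b$ such that $Y$ is the ample model of $F_b+\epsilon M$ for all rational $\epsilon>0$.
By Proposition \ref{prop:divisors}, $M\equiv_{Z_b}D|_{W_b}$ for some $D\in\sum_j\Q D_j$.

Take \eqref{eq:total} for this $D$ and restrict it to $T_b$.
The restriction of $H$ is ample over $Z_b$.
The components of $E$ are among the finitely many exceptional divisors of $q^i$, so $E_b$ is effective and $q^i_b$-exceptional by (G1) and (G2).%
\footnote{Ample models are restricted by means of a fixed resolution in the same way in \cite{Kae}, in an analytic setting.}
Hence $Y^i_b$ is an ample model of $F_b+\epsilon M$.
By Lemma \ref{lem:ample}(1), $Y$ is isomorphic to $Y^i_b$ over $Z_b$.

\medskip
\textbf{Step 4.} \emph{Removing superfluous models.}
By $(*)$ and (G2), $Y^i_b$ is a crepant model if and only if $\phi^i$ contracts all components of $F$.
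We keep only these indices $i$ and put $\Delta^i:=\phi^i_*\Theta$.
By \eqref{eq:res} and (G2), $(\cY^i,\Delta^i)$ is a crepant model of $(\cZ,\Delta)$ and $(Y^i_b,\Delta^i_b)$ is one of $(Z_b,\Delta_b)$.
If $Y^i_b$ and $Y^j_b$ are isomorphic over $Z_b$ for some $b$, then $\cY^i$ and $\cY^j$ are isomorphic over $\cZ$ by (G3).
Deleting repetitions proves (1).

\medskip
\textbf{Step 5.} \emph{Properties of the fibres.}
The set of coefficients of $\Delta^i_b$ is independent of $b$ by (G1), and terminality is independent of $b$ by $(*)$ and (G2).

A small projective birational morphism onto a $\Q$-factorial variety is an isomorphism \cite[Corollary 2.63]{KM98}.
On the other hand, $Y^i_b$ has a small $\Q$-factorial modification by Theorem \ref{thm:BCHM}(3), and this is again a crepant model of $(Z_b,\Delta_b)$.
So by (1), $Y^i_b$ is $\Q$-factorial if and only if no map $Y^j_b\dashrightarrow Y^i_b$ with $j\neq i$ is a small morphism.
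By (G2) and (G3), this condition is independent of $b$.

Suppose that it holds, and let $\cY'\to\cY^i$ be a small $\Q$-factorial modification.
After shrinking $B$, this morphism is small on every fibre, hence an isomorphism on every fibre.
By Zariski's main theorem it is an isomorphism, so $\cY^i$ is $\Q$-factorial.
This proves (2). \qed

\section{Proof of the main results}

For Theorems \ref{thm:varieties} and \ref{thm:pairs}, Noetherian induction allows us to assume that $B$ is a variety and to prove only that the number in question is constant on a dense open subset.
The image of a dominant morphism contains such a subset, so dominant base changes are permitted.

\begin{proof}[Proof of Theorem \ref{thm:varieties}]
The number of marked minimal models is a birational invariant.
By Chow's lemma, resolution of singularities and generic smoothness, we may thus assume that $\cX$ is smooth and projective over a smooth affine variety $B$.
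By Section \ref{subsec:shrink}, $K_\cX$ is big over $B$, so $\cX$ has a canonical model $\cZ$ over $B$.
After shrinking $B$, (G1) and (G2) allow us to restrict \eqref{eq:nonpos} to all fibres, so each $Z_b$ is the canonical model of $X_b$.
Apply Theorem \ref{thm:crepant} to $(\cZ,0)$.
By Lemma \ref{lem:dictionary}(2), the marked minimal models of $X_b$ are those $Y^i_b$ which are terminal and $\Q$-factorial.
The set of these indices $i$ does not depend on $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
By Section \ref{subsec:shrink}, we may assume that $B$ is smooth and affine, $(\cX,\Gamma)$ is klt and $K_\cX+\Gamma$ is big over $B$.
Let $(\cZ,\Delta)$ be the log canonical model over $B$.
As in the previous proof, we may assume that its fibres are the log canonical models of the $(X_b,\Gamma_b)$.
Apply Theorem \ref{thm:crepant} to $(\cZ,\Delta)$.
Then shrink $B$ so that (G1) and (G2) hold for the induced maps $\psi^i\colon\cX\dashrightarrow\cY^i$ and the divisors $\Gamma$, $\psi^i_*\Gamma$ and $\Delta^i$.
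By Lemma \ref{lem:dictionary}(1), the weak log canonical models of $(X_b,\Gamma_b)$ are those $Y^i_b$ for which $\psi^i$ is a birational contraction with $\psi^i_*\Gamma=\Delta^i$.
Neither this condition nor the $\Q$-factoriality of $Y^i_b$ depends on $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bounded}]
Let $(\cZ,\Delta)\to B$ be the family given by Theorem \ref{thm:HMX}.
By Lemma \ref{lem:dictionary}(1), a member of $\mathfrak F$ is a crepant model of its log canonical model.
The latter has volume $c$ and coefficients in $I$, so it is one of the $(Z_b,\Delta_b)$.
Conversely, a crepant model of $(Z_b,\Delta_b)$ lies in $\mathfrak F$ as soon as its coefficients lie in $I$.

By Noetherian induction, $B$ is covered by the images of finitely many smooth affine varieties over which the conclusion of Theorem \ref{thm:crepant} holds.
Among the finitely many resulting families $(\cY^i,\Delta^i)$, keep those whose fibres have coefficients in $I$.
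Their disjoint union parametrizes $\mathfrak F$.
By Theorem \ref{thm:crepant}(2), each of them either has no $\Q$-factorial fibre, or has only $\Q$-factorial fibres and a $\Q$-factorial total space.
This gives the required decomposition.
\end{proof}

\end{document}
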